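\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\DD}{\mathbb{D}}

\begin{document}
\title[Kac-Watanabe-Gordeev Theorem for permutation actions]
{The Kac-Watanabe-Gordeev Theorem for permutation actions on
$(-1)$-skew polynomial rings}
\author{Claude}
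\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $k$ is a field of characteristic different from $2$, and
$A=k_{-1}[x_1,\ldots,x_n]$ is the algebra with generators $x_i$ of
degree one and relations $x_ix_j=-x_jx_i$ for $i\neq j$. A subgroup $G$
of the symmetric group $\fS_n$ acts on $A$ by permuting the generators.
In this paper we determine the groups $G$ for which $A^G$ is a complete
intersection.

A theorem of Kac-Watanabe \cite{KW} and Gordeev \cite{G1} says that a
finite linear group whose commutative ring of invariants is a complete
intersection is generated by bireflections. In search of a
noncommutative version, Kirkman, Kuzmanovich and Zhang \cite{KKZ2}
introduced four kinds of complete intersection, called cci, nci, gci and
wci [Definition \ref{def1.1}]. The last is the weakest: it asks only
that the Betti numbers $\beta_i=\dim\Ext^i(k,k)$ grow subexponentially.
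They proved the theorem for $k_q[x_1,\ldots,x_n]$ with $q\neq\pm1$. For
$q=-1$ the quasi-bireflections in $\fS_n$ are the $2$-cycles and
$3$-cycles. In characteristic zero, the same authors showed that $A^G$
is a cci when $G$ is generated by such cycles
\cite[Theorem 5.4]{KKZ1}. They verified the opposite implication for
$n\leq4$ and conjectured it in general (see
\cite[Question 5.7]{KKZ1}, and the survey \cite{Ki}). Later work on
these fixed rings includes Auslander's theorem \cite{GKMW} and the
study of isolated singularities \cite{CYZ}.

We prove the conjecture under the weakest of the four hypotheses, and
without assuming that $|G|$ is invertible in $k$. \emph{Each of the
conditions cci, nci, gci and wci holds for $A^G$ if and only if $G$ is
generated by quasi-bireflections. For every other permutation group,
$\limsup\beta_i^{1/i}\geq c$, where $c>1$ is an absolute constant}
[Theorem \ref{thm5.1}]. If $G$ is generated by quasi-bireflections and
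has orbits of lengths $n_j$, then in characteristic zero both the
cci-number of $A^G$ and the GK-dimension of its $\Ext$-algebra equal
$\sum_j\lfloor n_j/2\rfloor$ [Theorem \ref{thm2.3}]. These results also
answer both parts of \cite[Question 4.17]{KKZ1}.

The classical proof rests on Grothendieck's purity theorem, which is not
available here. Instead we show that the growth rate of the Betti
numbers does not increase under three operations on permutation groups,
the main one being passage to a point stabilizer [Lemma \ref{lem3.1}].
This reduces the problem to an explicit list of groups
[Proposition \ref{pro3.3}]. For each group on the list we find a zero of
the Hilbert series inside the unit disc, which is the obstruction used
in \cite{KKZ1,KKZ2}. The table compares our results with the earlier
ones; in its last two rows $\operatorname{char}k=0$ and $n\geq3$.

\begin{center}
\renewcommand{\arraystretch}{1.4}\small
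\begin{tabular}{|c|c|c|}\hline
Statement & In \cite{KKZ1} & Here\\ \hline
Generated by quasi-bireflections $\Rightarrow$ cci &
$\operatorname{char}k=0$ & $\operatorname{char}k\neq2$\\ \hline
Generated by quasi-bireflections $\Rightarrow$ nci &
Asked for $\fS_n$, $\fA_n$ & Yes\\ \hline
cci $\Rightarrow$ generated by quasi-bireflections &
Conjecture & Yes\\ \hline
wci $\Rightarrow$ generated by quasi-bireflections &
$n\leq4$ & All $n$\\ \hline
$cci^+(A^{\fA_n})$ & $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$ &
$\lfloor n/2\rfloor$\\ \hline
$gci(A^{\fS_n})$ and $gci(A^{\fA_n})$ & Question &
$\lfloor n/2\rfloor$\\ \hline
\end{tabular}
\end{center}

\section{Definitions and basic properties}

Let $B$ be a noetherian connected graded algebra with Hilbert series
$H_B(t)$. Put $E(B)=\Ext^*_B(k,k)$ and
$\beta_i(B)=\dim E^i(B)=\dim\Tor^B_i(k,k)$, and define
$$gci(B)=\limsup_i\ \log_i\big(\beta_0(B)+\cdots+\beta_i(B)\big),\qquad
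\kappa(B)=\limsup_i\ \beta_i(B)^{1/i}.$$
Thus $gci(B)$ is the GK-dimension of $E(B)$ in the sense of \cite{KKZ2}.
Recall that $B$ is \emph{AS regular} if it has finite global dimension
and finite GK-dimension, and $\Ext^*_B(k,B)$ is one-dimensional on each
side. We write $\DD$ for the open unit disc.

\begin{definition}\label{def1.1}
\cite[Definitions 1.8 and 3.13]{KKZ1}
\begin{enumerate}
\item $B$ is a \emph{cci} if it is the factor of a noetherian AS regular
algebra $R$ by a regular normalizing sequence of homogeneous elements of
positive degree. The least length of such a sequence is $cci(B)$.
Requiring $H_R(t)$ to have the form $\prod_i(1-t^{d_i})^{-1}$ defines
$cci^+(B)\geq cci(B)$.
\item $B$ is an \emph{nci} if $E(B)$ is left and right noetherian.
\item $B$ is a \emph{gci} if $gci(B)<\infty$, and a \emph{wci} if
$\kappa(B)\leq1$.
\end{enumerate}
\end{definition}

The first lemma is essentially \cite[Theorems 1.11 and 1.12]{KKZ2}. We
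recall the argument to make clear that it is valid over every field.

\begin{lemma}\label{lem1.2}
\begin{enumerate}
\item A cci is a gci, and $gci(B)\leq cci(B)$. Every gci and every nci
is a wci.
\item If $H_B$ converges on $\DD$ and vanishes at $t_0\in\DD$, then
$\kappa(B)\geq1/|t_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a regular normal element $\Omega\in R$, the change of rings
sequence gives
$\beta_i(R/(\Omega))\leq\beta_i(R)+\beta_{i-2}(R/(\Omega))$. So each
such factor raises $gci$ by at most one. A noetherian connected graded
algebra has subexponential growth \cite[Theorem 0.1]{SZ}, so an nci is a
wci. It is clear that a gci is a wci.

(2) The minimal resolution of $k$ gives
$H_B(t)\sum_i(-1)^iH_{\Tor_i^B(k,k)}(t)=1$. As $\Tor_i^B(k,k)$ lives in
degrees $\geq i$, the sum converges absolutely for
$|t|<\min\{1,1/\kappa(B)\}$, so $H_B$ has no zero there.
\end{proof}

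Put $y_i=x_i^2$. The polynomial ring $Y=k[y_1,\ldots,y_n]$ is central in
$A$, and $A$ is a finite module over the noetherian ring $Y^G$. Hence
$A^G$ is noetherian. We abbreviate $H_G=H_{A^G}$ and
$\kappa(G)=\kappa(A^G)$.

The group $G$ permutes the monomials of $A$ up to sign. So $A^G$ has a
basis consisting of the orbit sums of those monomials that no element of
$G$ sends to their negatives. In particular $H_G$ does not depend on
$k$, and the following formulas from characteristic zero remain valid.
By Molien's Theorem and \cite[Lemma 1.7(2)]{KKZ1},
\begin{equation}\label{E1.2.1}\tag{E1.2.1}
H_G(t)=\frac1{|G|}\sum_{g\in G}\ \prod_{\sigma}\frac1{1+(-t)^{|\sigma|}},
\end{equation}
where $\sigma$ runs over the cycles of $g$, including the fixed points.
By \cite[proof of Theorem 3.12, and Lemma 4.12]{KKZ1},
\begin{equation}\label{E1.2.2}\tag{E1.2.2}
H_{\fS_m}(t)=\prod_{i=1}^m\frac{1+t^{2i-1}}{1-t^{2i}},\qquad
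H_{\fA_m}(t)=H_{\fS_m}(t)\,\frac{(1+t^{m-1})(1+t^m)}{1+t^{2m-1}}.
\end{equation}

\begin{lemma}\label{lem1.3}
If $H_G$ has no zero in $\DD$, then all its zeros are roots of unity.
\end{lemma}

\begin{proof}
Multiplying $H_G$ by a suitable product of factors $1+(-t)^d$ gives an
integral polynomial with constant term $1$. Apply Kronecker's Theorem to
its inverse roots.
\end{proof}

In characteristic zero the quasi-bireflections in $\fS_n$, defined by
their trace series, are the $2$-cycles and $3$-cycles
\cite[Lemma 1.7(3)]{KKZ1}. We use the term for these cycles in every
characteristic.

\begin{lemma}\label{lem1.4}\cite[Proposition 5.1]{KKZ1}
A permutation group generated by quasi-bireflections is a direct
product, over its orbits $X$, of the symmetric or the alternating group
of $X$.
\end{lemma}

\section{Invariants under groups generated by quasi-bireflections}

In \cite{KKZ1} the rings $A^{\fS_n}$ and $A^{\fA_n}$ are presented by
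means of power sums and Ore extensions. Here we recast these
presentations as Clifford algebras. In this form they hold in every
characteristic other than $2$, and the Betti numbers can be computed.

Let $Z=k[u_1,\ldots,u_s]$ be a positively graded polynomial ring, let
$a_1,\ldots,a_m$ be positive integers, and let
$q=\sum_{i,j=1}^m q_{ij}z_iz_j$ with $q_{ij}=q_{ji}\in Z_{a_i+a_j}$. The
Clifford algebra $\Cl(q)$ is generated over the central subring $Z$ by
elements $\theta_i$ of degree $a_i$ with
$\theta_i\theta_j+\theta_j\theta_i=2q_{ij}$. It is $Z$-free on the
ordered products of distinct $\theta_i$, so its Hilbert series is
$H_Z(t)\prod_i(1+t^{a_i})$. Write
$$q\equiv\sum_lu_lQ_l\pmod{Z_+^2},\qquad Q_l\in k[z_1,\ldots,z_m],$$
and let $V(q)\subset\bar k^m$ be the common zero set of the $Q_l$.

Suppose that $\Cl(q)$ is also graded by a finite elementary abelian
$2$-group $L$, with all $u_l$ and $\theta_i$ homogeneous. A bicharacter
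$b:L\times L\to\{\pm1\}$ defines a new product $f*g=b(|f|,|g|)fg$. We
call the result a \emph{twisted Clifford algebra with form $q$}.

The resolution in the next proof is a variant of Tate's construction
\cite{Ta}. The regularity statement is a weighted form of the familiar
criterion for graded Clifford algebras; see \cite{LB}.

\begin{lemma}\label{lem2.1}
Let $B$ be a twisted Clifford algebra with form $q$.
\begin{enumerate}
\item $gci(B)=\dim V(q)$. If $V(q)=\{0\}$, then $B$ is noetherian AS
regular.
\item $B$ is an nci.
\item Let $J\subset\{1,\ldots,m\}$ be such that $0$ is the only point of
$V(q)$ with $z_j=0$ for all $j\in J$. Then $B$ is the factor, by a
central regular sequence of length $|J|$, of a noetherian AS regular
algebra with Hilbert series $H_B(t)\prod_{j\in J}(1-t^{2a_j})^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $B$ is finite over the central subring generated by the
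$u_l^2$, so it is noetherian of finite GK-dimension. The $u_l$ form a
regular normalizing sequence. The factor $\overline B=B/(u_1,\ldots,u_s)$
has defining relations $\theta_i^2=0$ and
$\theta_i\theta_j=\pm\theta_j\theta_i$. Hence $\overline B$ is Frobenius
and Koszul, and $E(\overline B)$ is a skew polynomial ring.

(1) Put $C=\Cl(q)$. Multiplying $c_1\otimes\cdots\otimes c_i$ by
$\prod_{\mu<\nu}b(|c_\mu|,|c_\nu|)$ identifies the bar complexes of $B$
and $C$. So $\beta_i(B)=\beta_i(C)$.

Write $q=\sum u_lq_l$ with homogeneous quadratic forms $q_l$ over $Z$.
Let $\Lambda$ be the exterior algebra on $\xi_1,\ldots,\xi_s$, with
contractions $\iota_l$ and parity operator $\sigma$. Let $D$ be the
graded dual of $k[z_1,\ldots,z_m]$, on which each $z_i$ acts with degree
$-1$. Grade $F=C\otimes\Lambda\otimes D$ homologically by the sum of the
degrees in $\Lambda$ and $D$. Define left $C$-linear maps of degree $-1$
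by
$$d_0=\sum_lu_l\iota_l,\qquad
d_1=\sum_i\rho_i\,\sigma\,z_i,\qquad
d_2=-\sum_l\xi_l\,q_l(z),$$
where $\rho_i$ is right multiplication by $\theta_i$ on $C$. Then
$d_0^2=d_2^2=0$, the map $d_1$ anticommutes with $d_0$ and $d_2$, and
$d_1^2=q(z)=-(d_0d_2+d_2d_0)$. So $d_0+d_1+d_2$ is a differential.

Filter $F$ by the degree in $D$. The homology of $d_0$ is
$(C/Z_+C)\otimes D$, on which $d_1$ induces the Koszul resolution of $k$
over the exterior algebra $C/Z_+C$. Hence $F$ is a free resolution of
$k$. Now $\Hom_C(F,k)$ is the Koszul complex of $Q_1,\ldots,Q_s$ over
$k[z]$, with each $z_i$ in cohomological degree one. Its total homology
is a finite module over $k[z]/(Q_1,\ldots,Q_s)$ and has this ring as a
summand. Therefore $gci(B)=\dim V(q)$.

If $V(q)=\{0\}$, then $\beta_i(B)=0$ for $i\gg0$, so $B$ has finite
global dimension. The Rees lemma for regular normal elements
\cite[Section 3]{Le} gives
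$\Ext^{i}_B(k,B)\cong\Ext^{i-s}_{\overline B}(k,\overline B)$ on each
side. Since $\overline B$ is Frobenius, $B$ is AS regular.

(2) The right $B$-module $\overline B$ has finite projective dimension,
so the complex $X=\overline B\otimes^{\mathbf L}_Bk$ has finite
dimensional total homology. It is thus built from $k$ by finitely many
shifts and cones. Since $E(\overline B)$ is noetherian,
$E(B)\cong\Ext^*_{\overline B}(X,k)$ is a finite left
$E(\overline B)$-module through the ring map $E(\overline B)\to E(B)$.
So $E(B)$ is left noetherian. The same argument applies to
$E(B^{op})\cong E(B)^{op}$.

(3) For $j\in J$ adjoin to $Z$ a variable $u'_j$ of degree $2a_j$ and
trivial $L$-degree. Put $q'=q+\sum_{j\in J}u'_jz_j^2$. Then
$V(q')=\{0\}$, so the twist of $\Cl(q')$ by $b$ is noetherian AS regular
by (1). The $u'_j$ form a central regular sequence in it, with factor
$B$.
\end{proof}

Let $e_i$ be the $i$th elementary symmetric function of
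$y_1,\ldots,y_n$, and put
$$S_i=\sum_l\frac{\partial e_i}{\partial y_l}\,x_l .$$
These are the super-symmetric polynomials of \cite{KKZ1}. They play the
part of the differentials $de_i$ in Solomon's theorem \cite{So}.

\begin{lemma}\label{lem2.2}
Let $B$ be $A^{\fS_n}$ with $n\geq1$, or $A^{\fA_n}$ with $n\geq3$.
\begin{enumerate}
\item $B$ is a twisted Clifford algebra.
\item If $\operatorname{char}k$ is zero or exceeds $n$, then
$\dim V(q)=\lfloor n/2\rfloor$. Moreover, in Lemma \ref{lem2.1}(3) one
can choose $J$ of size $\lfloor n/2\rfloor$ so that the Hilbert series
has the form $\prod_i(1-t^{d_i})^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $S_iS_j+S_jS_i=2q_{ij}$, where
$$q_{ij}=\sum_ly_l\frac{\partial e_i}{\partial y_l}
\frac{\partial e_j}{\partial y_l}\in k[e_1,\ldots,e_n].$$
This gives a map $\Cl(q)\to A^{\fS_n}$. Over the fraction field $k(y)$
of $Y$, the algebra $A$ becomes the Clifford algebra of the space
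$W=\sum_lk(y)x_l$. The $S_i$ are a basis of $W$, because the Jacobian of
the $e_i$ is the Vandermonde determinant. So their ordered products
$S_I$, for $I\subset\{1,\ldots,n\}$, are independent over $Y$, and the
map is injective. By \eqref{E1.2.2} it is bijective.

Now let $B=A^{\fA_n}$, the direct sum of the symmetric and the
antisymmetric elements. Put
$$w=x_1\cdots x_n,\qquad \eta=\sum_lx_l^{-1}=S_n/e_n,\qquad
v=\eta w,\qquad\delta=(-1)^{n-1}.$$
Then $v$ and $w$ are antisymmetric elements of $A$, of degrees $n-1$ and
$n$. For $f\in W$ we have $wf=\delta fw$. Also $\eta^2=e_{n-1}/e_n$ and
$S_i\eta+\eta S_i=2(n-i+1)e_{i-1}$. Hence
\begin{gather*}
w^2=\pm e_n,\qquad v^2=\pm e_{n-1},\qquad wS_i=\delta S_iw,\qquad
wv=\delta vw=\pm S_n,\\
S_iv+\delta vS_i=2(n-i+1)e_{i-1}w.
\end{gather*}
Twist $B$ by setting $f*g=fg$ for symmetric $f$, and
$f*g=\delta^{\deg g}fg$ for antisymmetric $f$. In the twisted algebra
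$w$ commutes with $v$ and the $S_i$, and the left side of the last
relation is $S_i*v+v*S_i$. So the twisted algebra receives a map from a
Clifford algebra over $k[e_1,\ldots,e_{n-1},w]$, with generators
$S_1,\ldots,S_{n-1},v$.

Let $I$ range over the subsets of $\{1,\ldots,n-1\}$. The symmetric
elements $S_I$ and $S_Ivw=\pm S_IS_n$ are independent over
$k[e_1,\ldots,e_n]$. So are the antisymmetric elements $S_Iw$ and
$S_Iv=S_IS_nw/e_n$. The map is therefore injective, and it is bijective
by \eqref{E1.2.2}. Twisting a second time recovers $B$.

(2) With $e(a)=\prod_l(1+ay_l)$ one has
$$\sum_{i,j}q_{ij}a^ib^j
=\frac{ab}{a-b}\big(ae'(a)e(b)-be'(b)e(a)\big).$$
So the linear part of $q_{ij}$ is $(i+j-1)e_{i+j-1}$, where $e_l=0$ for
$l>n$. For $\fS_n$ this gives
$$Q_l=l\sum_{i+j=l+1}z_iz_j\qquad(1\leq l\leq n).$$
Thus $Q_1=\cdots=Q_h=0$ says that
$(\sum z_i\tau^{i-1})^2\equiv0\pmod{\tau^h}$, that is, $z_i=0$ for
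$i\leq\lceil h/2\rceil$. Hence $\dim V(q)=\lfloor n/2\rfloor$, and we
take $J=\{i: i>\lceil n/2\rceil\}$.

For $\fA_n$ let $z_0$ be the variable belonging to $v$. The quadrics are
$Q_1,\ldots,Q_{n-2}$, $Q_{n-1}\pm z_0^2$ and $2nz_0z_1$. The first $n-2$
say that $z_i=0$ for $1\leq i<\lceil n/2\rceil$, and then the last one
vanishes. The remaining equation is $z_0^2=0$ for odd $n$, and
$z_0^2=\pm(n-1)z_{n/2}^2$ for even $n$. Again
$\dim V(q)=\lfloor n/2\rfloor$, and we take
$J=\{\lceil n/2\rceil,\ldots,n-1\}$.

In both cases each factor $1+t^{a_i}$ of the Hilbert series divides its
own factor $1-t^{2a_i}$ of the denominator. This comes from $u'_i$ when
$i\in J$, from $e_{2i-1}$ for the other $S_i$, and from $e_{n-1}$ for
$v$.
\end{proof}

\begin{theorem}\label{thm2.3}
Let $G\subset\fS_n$ be generated by quasi-bireflections, with orbits of
lengths $n_1,\ldots,n_h$. Then $A^G$ is a cci and an nci. If
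$\operatorname{char}k$ is zero or exceeds every $n_j$, then
$$gci(A^G)=cci(A^G)=cci^+(A^G)=\sum_{j=1}^h\lfloor n_j/2\rfloor .$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem1.4}, $A^G=B_1\otimes\cdots\otimes B_h$ with each $B_j$
as in Lemma \ref{lem2.2}. Elements $f,g$ of different factors satisfy
$fg=(-1)^{\deg f\deg g}gf$. Let $B_j$ have form $q^{(j)}$ and grading
group $L_j$, and let $q=\sum q^{(j)}$, in disjoint sets of variables.
Then $\Cl(q)$ is the tensor product of the $\Cl(q^{(j)})$, with signs
given by the parity of the number of $\theta$'s. So $A^G$ is a twist of
$\Cl(q)$ by a bicharacter of $\prod_j(L_j\times(\mathbb Z/2)^2)$, where
$(\mathbb Z/2)^2$ records this parity and the parity of the degree.

By Lemma \ref{lem2.1}(2,3), with $J$ the set of all indices, $A^G$ is an
nci and a cci. Since $V(q)=\prod V(q^{(j)})$, under the assumption on
the characteristic Lemmas \ref{lem2.1} and \ref{lem2.2}(2) give
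$cci^+(A^G)\leq\sum\lfloor n_j/2\rfloor=gci(A^G)$. Now apply
Lemma \ref{lem1.2}(1).
\end{proof}

\section{Reduction to minimal groups}

For commutative invariants the complete intersection property passes to
stabilizers of vectors \cite{G2}. The next lemma is an analogue for
Betti numbers. As in the commutative case, the idea is to complete at a
point away from the origin.

\begin{lemma}\label{lem3.1}
Let $n\geq2$, and let $G'\subset\fS_{n-1}$ be the stabilizer of $n$ in
$G\subset\fS_n$. Put $B=A^G$ and $B'=k_{-1}[x_1,\ldots,x_{n-1}]^{G'}$.
Then $\beta_i(B')\leq2\beta_i(B)$ for all $i$. In particular
$\kappa(G')\leq\kappa(G)$.
\end{lemma}

\begin{proof}
Let $B_1=A^{G'}=\bigoplus_{j\geq0}B'x_n^j$. Consider the $A$-bimodules
$$M=A/(x_1,\ldots,x_{n-1})=k[x_n],\qquad M_1=M/(x_n^2-1).$$
The central element $e_1=\sum y_l$ of $B$ acts on $M$ as $x_n^2$, and it
annihilates $\Tor^B_i(M,k)$. So $\Tor_i^B(M,k)$ embeds in
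$\Tor_i^B(M/e_1M,k)$. The latter has dimension at most $2\beta_i(B)$,
because $M/e_1M$ is a graded module of dimension two. Computing with the
minimal graded free resolution of $M_B$ gives
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
\dim\Tor^B_i(M,M_1)\leq4\beta_i(B).
\end{equation}
On the other hand, $B_1$ is a free left $B'$-module,
$M=k\otimes_{B'}B_1$, and $M_1\cong k^2$ over $B'$. Therefore
\begin{equation}\label{E3.1.2}\tag{E3.1.2}
\dim\Tor^{B_1}_i(M,M_1)=\dim\Tor_i^{B'}(k,M_1)=2\beta_i(B').
\end{equation}
It remains to show that the left sides of \eqref{E3.1.1} and
\eqref{E3.1.2} agree.

Let $\mathfrak p=(y_1,\ldots,y_{n-1},y_n-1)\subset Y$ and
$\mathfrak m=\mathfrak p\cap Y^G$. A hat will denote the tensor product
over $Y^G$ with the $\mathfrak m$-adic completion of $Y^G$. By flatness,
$\widehat B=\widehat A^G$ and $\widehat B_1=\widehat A^{G'}$. The
maximal ideals of $Y$ over $\mathfrak m$ are the $G$-conjugates of
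$\mathfrak p$, and $\widehat Y$ is the product of the completions of $Y$
at these ideals. Let $\varepsilon\in\widehat Y$ be the idempotent
belonging to $\mathfrak p$. It is central in $\widehat A$, its
stabilizer is $G'$, and its distinct conjugates are orthogonal with sum
$1$. Hence $f\mapsto\varepsilon f$ is a ring isomorphism
$\widehat B\to\varepsilon\widehat B_1$, with inverse
$f\mapsto\sum_{g\in G/G'}g(f)$.

No conjugate of $\mathfrak p$ other than $\mathfrak p$ contains
$y_1,\ldots,y_{n-1}$. So $\varepsilon$ acts as the identity on
$\widehat M$ and on $\widehat M_1=M_1$. Since $\mathfrak m$ is central
and annihilates $M_1$, applying the hat does not change either Tor
group. By flat base change, and because $\varepsilon\widehat B_1$ is a
direct factor of $\widehat B_1$,
\begin{align*}
\Tor^B_i(M,M_1)&\cong\Tor_i^{\widehat B}(\widehat M,M_1)
\cong\Tor_i^{\varepsilon\widehat B_1}(\widehat M,M_1)\\
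&\cong\Tor_i^{\widehat B_1}(\widehat M,M_1)\cong\Tor_i^{B_1}(M,M_1).
\qedhere
\end{align*}
\end{proof}

For $K\subset\fS_m$ and $\Gamma\subset\fS_r$, the wreath product
$K\wr\Gamma=K^r\rtimes\Gamma$ acts on $r$ blocks of size $m$. We write
$\fC_r$ for the group generated by an $r$-cycle in $\fS_r$.

\begin{lemma}\label{lem3.2}
\begin{enumerate}
\item If $G^X$ is the group induced by $G$ on a union of orbits $X$,
then $\kappa(G^X)\leq\kappa(G)$.
\item $\kappa(\Gamma)\leq\kappa(K\wr\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If graded algebra maps $B'\to B\to B'$ compose to the identity, then
$\beta_i(B')\leq\beta_i(B)$ by functoriality of Tor. For (1), take
$G$-invariants in the inclusion $k_{-1}[x_i:i\in X]\to A$ and in the
projection that kills the other variables.

For (2), name the variables $x_{a,i}$ with $a\leq r$ and $i\leq m$.
Define
$$k_{-1}[z_1,\ldots,z_r]\longrightarrow A^{K^r}
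\longrightarrow k_{-1}[z_1,\ldots,z_r]$$
as follows. The first map sends $z_a$ to $\sum_ix_{a,i}$. The second is
induced by $x_{a,1}\mapsto z_a$ and $x_{a,i}\mapsto0$ for $i>1$. Both
are $\Gamma$-equivariant and the composite is the identity. Take
$\Gamma$-invariants.
\end{proof}

\begin{proposition}\label{pro3.3}
If $G$ is not generated by quasi-bireflections, then
$\kappa(G)\geq\kappa(G_0)$ for one of the following permutation groups
$G_0$:
\begin{enumerate}
\item[(a)] $\langle(12)(34)\rangle\subset\fS_4$ or
$\langle(123)(456)\rangle\subset\fS_6$;
\item[(b)] a group of order at least $4$ in its regular representation;
\item[(c)] $K\wr\fC_2$ or $K\wr\fC_3$, where $K=\fS_m$ with $m\geq2$ or
$K=\fA_m$ with $m\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Among the permutation groups that are not generated by
quasi-bireflections and have $\kappa\leq\kappa(G)$, choose one of least
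degree $n$, and rename it $G$. We show that it is on the list. Let $N$
be the normal subgroup generated by the quasi-bireflections in $G$. Put
$\Gamma=G/N$ and $r=|\Gamma|>1$.

By Lemma \ref{lem3.1} and minimality, every point stabilizer lies in
$N$. So the elements of $G\setminus N$ have no fixed points. If $g\in G$
preserves an $N$-orbit, then some element of $Ng$ fixes a point, and
$g\in N$. Thus $\Gamma$ acts freely on the set of $N$-orbits, and every
$G$-orbit consists of $r$ orbits of $N$ of equal length.

Case 1: $G$ is intransitive. Let $X$ be an orbit. By
Lemma \ref{lem3.2}(1) and minimality, $G^X$ is generated by $2$-cycles
and $3$-cycles. Since $N$ is not transitive on $X$, one of these cycles
is induced by an element of $G\setminus N$, and so it moves every point
of $X$. Hence $|X|\in\{2,3\}$. It follows that $r=|X|$ and that $N$ acts
trivially on $X$. As $X$ was arbitrary, $N=1$, and $G$ is cyclic of
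order $r$ with all orbits of length $r$. By Lemma \ref{lem3.2}(1) and
minimality there are just two orbits. This is (a).

Case 2: $G$ is transitive. Let $X$ be an $N$-orbit and $m=|X|$. By
Lemma \ref{lem1.4}, $N\cong K^r$, where $K$ is the symmetric or
alternating group of $X$. Choose coset representatives $g_\gamma$, and
identify $\Gamma\times X$ with $\{1,\ldots,n\}$ by
$(\gamma,i)\mapsto g_\gamma(i)$. In these coordinates $N=K^\Gamma$.
Since $g_\delta g_\gamma\in g_{\delta\gamma}N$, the element $g_\delta$
agrees with $(\gamma,i)\mapsto(\delta\gamma,i)$ up to an element of $N$.
So $G=K\wr\Gamma$ with $\Gamma$ regular. If $m=1$, we are in case (b).
If $m>1$, then $\Gamma\subset\fS_r$ is generated by quasi-bireflections,
by Lemma \ref{lem3.2}(2) and minimality. Being regular, it is $\fC_2$ or
$\fC_3$. This is (c).
\end{proof}

\section{Zeros of the Hilbert series}

In this section we show that $H_G$ has a zero in $\DD$ for each group in
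Proposition \ref{pro3.3}.

\begin{lemma}\label{lem4.1}
For the two groups in Proposition \ref{pro3.3}(a), $H_G$ has a zero in
$\DD$.
\end{lemma}

\begin{proof}
Let $r=|G|$ and $s=t+t^{-1}$. By \eqref{E1.2.1},
$r(1-t)^{2r}H_G=1+(r-1)u^2$, where $u=(s-2)/s$ if $r=2$ and
$u=(s-2)/(s+1)$ if $r=3$. This vanishes at a nonreal value of $u$, hence
at a nonreal value of $s$. One of the two corresponding values of $t$
lies in $\DD$.
\end{proof}

\begin{lemma}\label{lem4.2}
If $G$ is regular of order $r\geq4$, then $H_G$ has a zero in $\DD$. The
least modulus of a zero tends to $0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu_d$ be the number of elements of order $d$, and let
$\Delta=\{d:\nu_d\neq0\}$. Then
$H_G=\frac1r\sum_d\nu_d(1+(-t)^d)^{-r/d}=\sum h_it^i$, where $h_0=h_1=1$
and
\begin{gather*}
h_2=\frac{r+1-\nu_2}2,\qquad h_3=\frac{(r+1)(r+2)}6+\frac{\nu_3}3,\\
h_4=\frac{(r+1)(r+2)(r+3)}{24}+\frac{\nu_2(r+2)}8-\frac{\nu_4}4.
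\end{gather*}
Write $tH_G'/H_G=\sum\pi_it^i$. Newton's identities
$ih_i=\sum_{j=1}^i\pi_jh_{i-j}$ give $\pi_1=1$, $\pi_2=r-\nu_2$,
$\pi_3=(r^2+1+3\nu_2)/2+\nu_3$, and
\begin{align*}
\pi_4={}&\frac{(r+1)(r+2)^2}6-\frac{(r-\nu_2)(r+1-\nu_2)}2-\frac{r^2+1}2\\
&+\frac{\nu_2(r-1)}2-\frac{4\nu_3}3-\nu_4
\ \geq\ \frac{r^3-r^2-3r+9}6 .
\end{align*}
The inequality uses $0\leq\nu_2<r$ and $\nu_3+\nu_4\leq r-1$.

Let $Q=\prod_{d\in\Delta}(1+(-t)^d)^{r/d}$. The polynomial $P=QH_G$ has
degree at most $\ell=r(|\Delta|-1)\leq r^2/2$. Let $\omega$ be the sum
of the fourth powers of the inverse roots of $Q$. The factors with
$d=1,2,4$ contribute $r,r,-r$, and the others contribute $0$, so
$\omega\leq2r$. The corresponding sum for $P$ is $\omega-\pi_4$. Hence
$P$ has a root $t_0$ with
$$|t_0|^{-4}\geq(\pi_4-\omega)/\ell.$$
The right side tends to infinity with $r$. It exceeds $1$ for $r\geq7$,
since then $r^3-4r^2-15r+9>0$. It also exceeds $1$ for the five
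remaining groups:
$$\begin{array}{c|ccccc}
G&\fC_4&\fC_2\times\fC_2&\fC_5&\fC_6&\fS_3\\ \hline
\pi_4&15&25&21&41&55\\
\omega+\ell&12&12&10&30&24
\end{array}$$
As $Q$ has no zero in $\DD$, we get $H_G(t_0)=0$.
\end{proof}

For the rest of this section $K$ is $\fS_m$ with $m\geq2$, or $\fA_m$
with $m\geq3$. Formula \eqref{E1.2.1} is a specialization of the cycle
index. So P\'olya's formula for wreath products gives, for $r=2,3$,
\begin{equation}\label{E4.2.1}\tag{E4.2.1}
H_{K\wr\fC_r}=\frac{H_K^r}r\big(1+(r-1)u_r\big),\quad
u_2=\frac{H_K(-t^2)}{H_K(t)^2},\quad u_3=\frac{H_K(t^3)}{H_K(t)^3}.
\end{equation}
All zeros and poles of $H_K$ are roots of unity. Hence, by
Lemma \ref{lem1.3}, if $H_{K\wr\fC_r}$ has no zero in $\DD$, then all
zeros of $1+(r-1)u_r$ are roots of unity.

Let $\Phi_M$ be the $M$th cyclotomic polynomial, with $\Phi_1=1-t$. For
$M\geq3$, recall that $\Phi_M(1)=p$ if $M$ is a power of the prime $p$,
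and $\Phi_M(1)=1$ otherwise. An odd prime $p$ divides $\Phi_M(-1)$ only
if $M=2p^a$.

\begin{lemma}\label{lem4.3}
$H_{K\wr\fC_2}$ has a zero in $\DD$.
\end{lemma}

\begin{proof}
We must solve $u=-1$ in $\DD$, where $u=u_2$. First let $K=\fA_3$. Then
$H_K=\Phi_6/(\Phi_1^3\Phi_3)$, and the numerator of $(1+u)/2$ is
$$P=\tfrac12\big(\Phi_4^3\Phi_6\Phi_{12}+\Phi_1^6\Phi_3^3\big).$$
It has degree $12$, with $P(0)=1$, $P(1)=4$ and $P(-1)=44$. A product of
cyclotomic polynomials with these values has two factors $\Phi_{2^a}$
with $a\geq2$ and a factor $\Phi_{2\cdot11^b}$ with $b\geq1$. Its degree
is at least $14$. So the lemma holds for $\fA_3$.

Now let $K\neq\fA_3$, and put $T_d=(1-t^d)/(1+t^d)$. A factor $1+t^d$ of
$H_K$ contributes $T_d$ to $u$ if $d$ is odd, and $T_d/T_{2d}$ if $d$ is
even. A factor $(1-t^d)^{-1}$ with $d$ even contributes $T_d$. So by
\eqref{E1.2.2}, $u=\prod_{i=1}^{2m}T_{d_i}$, where
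$d_1\geq\cdots\geq d_{2m}$ are the numbers listed below. Choose
$j\in\{1,2\}$ so that $m-j$ is odd.
$$\small\begin{array}{l|l|l}
K&\text{the numbers }d_i&d_1,\ldots,d_{2j}\\ \hline
\fS_m,\ m\text{ even}&1,\ldots,2m&2m,\ 2m-1\\
\fS_m,\ m\text{ odd}&1,\ldots,2m&2m,\ 2m-1,\ 2m-2,\ 2m-3\\
\fA_m,\ m\text{ even}&1,\ldots,2m-2;\ m-1,m&2m-2,\ 2m-3\\
\fA_m,\ m\text{ odd}&1,\ldots,2m-3;\ 2m;\ m-1,m&2m,\ 2m-3,\ 2m-4,\ 2m-5
\end{array}$$
In every case $d_1+d_j\leq3d_{j+1}$ and $d_1\leq2d_{2j}$. The second
inequality is an equality only for $\fS_3$ and $\fA_5$.

Substitute $t=e^{-z}$, so that $T_d=\tanh(dz/2)$. We first claim that
\begin{equation}\label{E4.3.1}\tag{E4.3.1}
|u|>1\quad\text{at }z=\mathrm i\theta,\quad\text{for }
\pi/d_j<\theta<\pi/d_{j+1}.
\end{equation}
Here $|u|=\prod|\tan\alpha_i|$ with $\alpha_i=d_i\theta/2$. The $d_i$
with $i>j$ are $1,\ldots,d_j-1$, together with $m-1$ and $m$ in the
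alternating case. Their angles are less than $\pi/2$. Pair $d$ with
$d_j-d$ (possibly with itself), and pair the extra $m-1$ with the extra
$m$. The angles in each pair add up to more than $\pi/2$, so
$\prod_{i>j}\tan\alpha_i>1$. Also $\alpha_1,\alpha_j>\pi/2$ and
$\alpha_1+\alpha_j<3\pi/2$, so $|\tan\alpha_1\tan\alpha_j|>1$. This
proves \eqref{E4.3.1}.

For $\re z>0$ each $T_d$ has positive real part, and its imaginary part
has the sign of $\sin(d\im z)$. Using the principal logarithm, define
$$f=\sum_i\Log T_{d_i},\qquad \theta_0=\pi/d_{2j},\qquad
\Sigma=\{z:\re z>0,\ 0<\im z<\theta_0\}.$$
We show that $f(\Sigma)$ contains the ray
$\mathcal R=\{a+\mathrm i\pi(m-j):a\leq0\}$. Its endpoint then gives a
solution of $u=-1$.

The function $\exp(f/2m)$ extends analytically to $z=0$ as
$\lambda z+\cdots$ with $\lambda>0$. Since $0<\pi(m-j)/2m<\pi/2$, the
open set $f(\Sigma)$ contains the points of $\mathcal R$ with $a\ll0$.
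So it suffices to prove that $f(\Sigma)\cap\mathcal R$ is closed. Let
$z_\nu\in\Sigma$ with $f(z_\nu)\to\zeta\in\mathcal R$. Then $u(z_\nu)$
has a limit in $[-1,0)$. We may assume that
$z_\nu\to z\in\overline\Sigma\cup\{\infty\}$, and we exclude each
possibility with $z\notin\Sigma$.
\begin{itemize}
\item If $z=\infty$, or $z$ is real and positive, then $\im\zeta=0$.
\item If $\re z>0$ and $\im z=\theta_0$, then $\sin(d_i\theta_0)\leq0$
for $i\leq2j$. Hence $\im\zeta<(2m-2j)\pi/2$.
\item At $z=0$ the function $u$ vanishes.
\item At $z=\mathrm i\theta_0$ the factor $T_{d_{2j}}$ has a pole, and
no factor vanishes unless $K$ is $\fA_5$ or $\fS_3$. For $\fA_5$ the
product $T_5^2T_{10}$ still has a pole. For $\fS_3$ we have $T_3T_6=2$
and $T_1T_2T_4T_5=1$ at this point. So $u(z)$ is $\infty$ or $2$.
\item Let $z=\mathrm i\theta$ with $0<\theta<\theta_0$. No factor
vanishes at $z$, so no factor can have a pole there. Then
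$\im\zeta=\pi(m-\#\{i:d_i\theta>\pi\})$. This forces
$\pi/d_j<\theta<\pi/d_{j+1}$, contradicting \eqref{E4.3.1}.
\end{itemize}
Therefore $z\in\Sigma$ and $\zeta=f(z)$.
\end{proof}

\begin{lemma}\label{lem4.4}
$H_{K\wr\fC_3}$ has a zero in $\DD$.
\end{lemma}

\begin{proof}
Write $u_3=R/Q$, where $R$ and $Q$ are coprime products of cyclotomic
polynomials, and put $P=Q+2R$. Suppose that the lemma fails. Then $P$ is
$3$ times a product of cyclotomic polynomials, and it is coprime to $Q$.

For $K=\fS_2$ and $K=\fA_3$ we have, respectively,
$$u_3=\frac{\Phi_1^4\Phi_4^2\Phi_{18}}{\Phi_3^2\Phi_6^3\Phi_{12}}
\qquad\text{and}\qquad u_3=\frac{\Phi_1^6\Phi_{18}}{\Phi_6^3\Phi_9}.$$
In both cases $P(-1)=27+2\cdot192=3\cdot137$. Since $137$ is prime, this
forces $\deg P\geq136$, whereas $\deg P\leq14$.

In the other cases choose a prime $p\geq5$ as follows. For $\fS_3$ take
$p=5$. For $m\geq4$ take $m<p\leq2m-3$, by Bertrand's postulate. Let
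$\ord_M$ denote the exponent of $\Phi_M$ in a rational function. If
$3\nmid M$, then $\ord_Mu_3=-2\ord_MH_K$. By \eqref{E1.2.2}, $\ord_1H_K$
and $\ord_4H_K$ are negative, $\ord_{2p}H_K=1$, and $\ord_MH_K=0$ for
every other multiple $M$ of $p$. Consequently:
\begin{enumerate}
\item[(i)] $\Phi_1$ and $\Phi_4$ divide $R$;
\item[(ii)] $\ord_{2p}Q=2$, and $\ord_MQ=0$ if $p\mid M$, $3\nmid M$ and
$M\neq2p$.
\end{enumerate}
Modulo a prime $\ell$, the $\Phi_M$ with $\ell\nmid M$ are pairwise
coprime, and $\Phi_{M\ell^a}\equiv\Phi_M^{\varphi(\ell^a)}$. Since
$P\equiv Q\pmod2$, statement (ii) gives
$$\sum_{a\geq0}\varphi(2^a)\ord_{2^ap}P=2.$$
As $\Phi_{2p}\nmid P$, we get $\Phi_{Mp}\mid P$ for $M=1$ or $M=4$.
Modulo $p$, the polynomial $\Phi_M$ then divides $P$, and by (i) it
divides $Q=P-2R$. So $\Phi_{Mp^a}\mid Q$ for some $a\geq0$. This is
impossible for $a=0$ by (i) and coprimality, and for $a>0$ by (ii).
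\end{proof}

\section{The Kac-Watanabe-Gordeev Theorem}

We can now prove the main result. Lemma \ref{lem6.1} of the Appendix is
needed only to make the constant $c$ independent of $G$.

\begin{theorem}\label{thm5.1}
There is a constant $c>1$ such that, for every field $k$ of
characteristic different from $2$, every $n$, and every subgroup
$G\subset\fS_n$ acting on $A=k_{-1}[x_1,\ldots,x_n]$, the following are
equivalent.
\begin{enumerate}
\item $G$ is generated by quasi-bireflections, that is, by $2$-cycles
and $3$-cycles.
\item $A^G$ is a cci.
\item $A^G$ is an nci.
\item $A^G$ is a gci.
\item $A^G$ is a wci.
\item $\limsup_i\big(\dim\Ext^i_{A^G}(k,k)\big)^{1/i}<c$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem4.1}--\ref{lem4.4}, $H_{G_0}$ has a zero in $\DD$ for
every group $G_0$ in Proposition \ref{pro3.3}. By Lemmas \ref{lem4.2}
and \ref{lem6.1}, for all but finitely many $G_0$ such a zero lies in a
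fixed compact subset of $\DD$. So there is a $c>1$ such that every
$H_{G_0}$ has a zero of modulus at most $1/c$. This constant does not
depend on $k$, since the series $H_{G_0}$ do not.

If (1) fails, then $\kappa(G)\geq c$ by Proposition \ref{pro3.3} and
Lemma \ref{lem1.2}(2). Thus (6) implies (1). Theorem \ref{thm2.3} shows
that (1) implies (2) and (3). Lemma \ref{lem1.2}(1) gives
(2)$\Rightarrow$(4)$\Rightarrow$(5) and (3)$\Rightarrow$(5). Finally,
(5)$\Rightarrow$(6) is trivial.
\end{proof}

Characteristic $2$ has to be excluded. There $A$ is commutative, and the
invariants of $\langle(12)(34)\rangle$ form a hypersurface.

The proof produces a zero of $H_{G_0}$, rather than of $H_G$. The next
example shows that, for groups of graded automorphisms that are not
permutation groups, such a reduction can detect more than the Hilbert
series of the group itself.

\begin{example}\label{ex5.2}
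Let $k=\mathbb C$ and $n=3$. Let $G$ be generated by $(12)$ and the
scalar matrix $e^{2\pi\mathrm i/3}$. Then $A^G$ is the third Veronese
subring of $A^{\langle(12)\rangle}$, whose Hilbert series is
$(1-t+t^2)/((1-t)^3(1+t^2))$. With $s=t^3$ one finds
$$H_{A^G}=1+5s+14s^2+28s^3+46s^4+\cdots
=\frac{(1+s+s^2)^2}{(1-s)^3(1+s^2)}.$$
All zeros of this series are roots of unity. However, as in
Lemma \ref{lem3.2}(2), the third Veronese subring of
$k_{-1}[x_1+x_2,x_3]$ is a retract of $A^G$. Its Hilbert series
$(1+2s)/(1-s)^2$ has a zero in $\DD$. So $A^G$ is not a wci.
\end{example}

Our methods do not settle the following two questions.

\begin{question}\label{que5.3}
\begin{enumerate}
\item If $G\subset\fS_n$ and all zeros of $H_G$ are roots of unity, is
$G$ generated by quasi-bireflections?
\item In characteristic zero, does (5) imply generation by
quasi-reflections and quasi-bireflections for every finite group of
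graded automorphisms of $A$?
\end{enumerate}
\end{question}

\section{Appendix}

Here we show that zeros for the wreath products can be kept away from
the unit circle as $m$ grows.

\begin{lemma}\label{lem6.1}
There is a $\rho<1$ such that, for $r=2,3$, all large $m$, and $K=\fS_m$
or $\fA_m$, the series $H_{K\wr\fC_r}$ has a zero of modulus at most
$\rho$.
\end{lemma}

\begin{proof}
Let $\mathcal E(t)=\prod_{j\geq1}(1-t^j)$. By \eqref{E1.2.2}, as
$m\to\infty$ both $H_{\fS_m}$ and $H_{\fA_m}$ converge locally uniformly
on $\DD$ to the nowhere vanishing function
$H_\infty=\mathcal E(t^2)/(\mathcal E(t)\mathcal E(t^4))$. So the
functions $u_r$ of \eqref{E4.2.1} converge to
$$U_2=\prod_{d\geq1}T_d=\frac{\mathcal E(t)^2}{\mathcal E(t^2)},\qquad
U_3=\frac{H_\infty(t^3)}{H_\infty(t)^3}.$$
By Hurwitz's Theorem it suffices to show that $U_r$ takes every nonzero
value on $\DD$.

Put $t=e^{-1/w}$ with $\re w>0$. The transformation law of the Dedekind
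eta function reads
$$\mathcal E(e^{-1/w})=\sqrt{2\pi w}\;e^{1/(24w)-\pi^2w/6}\;
\mathcal E(e^{-4\pi^2w}).$$
It gives $U_r=\lambda w^ae^{-bw}(1+o(1))$, uniformly as
$\re w\to\infty$. Here $\lambda>0$, and $(a,b)$ is $(1/2,\pi^2/4)$ for
$r=2$ and $(1,\pi^2/3)$ for $r=3$. Since $a,b>0$, we can choose points
$w_\nu$ with $\re w_\nu\to\infty$ and
$|\lambda w_\nu^ae^{-bw_\nu}|=1$, by adjusting their imaginary parts.
Along a subsequence, the functions $w\mapsto U_r(w_\nu+w)$ converge
locally uniformly on $\mathbb C$ to $\mu e^{-bw}$ with $|\mu|=1$. This
limit takes every nonzero value, and by Hurwitz's Theorem so does $U_r$.
\end{proof}

\end{document}
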